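# The zero schemes of nonnegative ternary sextics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kunert and Scheiderer characterized the nine-point sets on which a nonnegative ternary sextic that is not a sum of squares can vanish. We characterize the real zero sets of such sextics for every number of points, including infinitely near points. This classifies the faces of the cone of nonnegative ternary sextics that do not consist of sums of squares. In particular, ten points form a zero set if and only if all ten nine-point subsets are admissible, and nine admissible subsets do not suffice. Every partition of ten occurs as the type of an extreme sextic. We also give eight points in almost general position that admit no ninth zero. These results answer both questions left open by Kunert and Scheiderer.

## 1. Introduction

Let $\mathcal P$ be the cone of nonnegative (psd) real ternary sextics, let $\Sigma$ be the closed subcone of sums of squares, and put $\Delta=\mathcal P\setminus\Sigma$. A sextic in $\Delta$ has at most ten real zeros. Choi, Lam and Reznick [CLR] asked in 1980 which ten-point sets occur.

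### Previous results

Reznick [Re] constructed sextics in $\Delta$ through any eight of nine distinct real intersection points of two cubics.

The main theorem of Kunert and Scheiderer [KS, 4.6, 4.7] says that a nine-point set lies in the zero set of a sextic in $\Delta$ if and only if it is *admissible*. This is a 2-torsion and sign condition on the cubic through the points. They also proved that any eight points with no four on a line and no seven on a conic are zeros of a sextic in $\Delta$ [KS, 4.13]. For ten points they give a procedure: compute the extreme sextic through nine of them and evaluate it at the tenth. They leave two questions open.

* **Question A** [KS, 4.21]. If every nine-point subset of a ten-point set $U$ is admissible, is $U$ the real zero set of a psd sextic?
* **Question B** [KS, 4.15]. Given eight points with no four on a line and no seven on a conic, is there always a sextic in $\Delta$ vanishing at them and at a ninth point?

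Later, Blekherman, Raiţă, Shankar and Sinn [BRSS] proved that $q\in\Delta$ is extreme if and only if the curve $q=0$ is rational and all its singularities are real. Baldi et al. [BBKPRS] proved that no odd power of $q\in\Delta$ is a sum of squares if and only if its real delta invariant is at least nine. Their proof attaches to $q$ a weak del Pezzo surface or a cubic curve. Both theorems start from a given psd sextic. To my knowledge, Questions A and B have remained open.

### Definitions

A *cluster* is a finite subscheme $\Gamma\subset\mathbb P^2_{\mathbb R}$, supported at real points $P_1,\dots,P_r$, whose ideal at $P_i$ is $(\eta,\xi^{k_i})$ for some local coordinates $\xi,\eta$. Its *type* is $(k_1,\dots,k_r)$ and its *length* is $n=\sum k_i$. It has exactly $r$ subclusters of length $n-1$. A finite set of real points is a cluster of type $(1,\dots,1)$.

A psd sextic $q$ has *zero scheme* $\Gamma$ if its real zeros are exactly the $P_i$, and near $P_i$ it lies between two positive multiples of $\eta^2+\xi^{2k_i}$. Thus $P_i$ is an $A_{2k_i-1}$-singularity with conjugate branches. Every $q\in\Delta$ has a unique zero scheme $\Gamma(q)$ (Lemma 6).

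Let $I_3(\Gamma)$ be the space of real cubics in the ideal sheaf of $\Gamma$, and $I_6(2\Gamma)$ the space of real sextics in its square. Let $Z_\Gamma$ be the surface obtained by blowing up, over each $P_i$, the first $k_i$ successive points of the curve $\eta=0$. If $K$ is its canonical class, then
$$I_3(\Gamma)=H^0(Z_\Gamma,-K),\qquad I_6(2\Gamma)=H^0(Z_\Gamma,-2K).$$
A real section of the square of a real line bundle has a well-defined sign at each real point.

A cluster is in *almost general position* if no subcluster of length 4 lies on a line and none of length 7 lies on a conic.

A cluster $\Gamma$ of length 9 is *admissible* if $Z_\Gamma$ contains a reduced real curve $F\in|-K|$ such that $N=\mathcal O_F(-K)$ satisfies two conditions:

* $N$ is nontrivial;
* $N^2$ has a real section that has no complex zero and is positive on $F(\mathbb R)$.

For a set $S$ of nine distinct points this is the definition in [KS, 2.7–2.9, 3.7]. Indeed, $-K$ has degree 1 on each exceptional curve, so $F$ contains none of them. Hence $F$ is isomorphic to a plane cubic $X$ that is smooth along $S$, and $N=\mathcal O_X(3)(-S)$.

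### Results

**Theorem 1.** *A cluster $\Gamma$ of length $n$, supported at $r$ points, is the zero scheme of a sextic in $\Delta$ if and only if one of the following holds.*

* (a) *$n\le8$ and $\Gamma$ is in almost general position.*
* (b) *$n=9$ and $\Gamma$ is admissible.*
* (c) *$n=10$, every subcluster of length 9 is admissible, and, if $r\le3$, also $I_3(\Gamma)=0$ and $I_6(2\Gamma)\neq0$.*

*The map $\Gamma\mapsto\mathcal P\cap I_6(2\Gamma)$ is an inclusion-reversing bijection from these clusters onto the faces of $\mathcal P$ not contained in $\Sigma$. The face has dimension $28-3n$, $2$ and $1$ in the three cases.*

The case $r=10$ answers Question A and gives a characterization of the kind asked for in [CLR].

**Corollary 2.** *Ten points of $\mathbb P^2(\mathbb R)$ are the real zero set of a sextic in $\Delta$ if and only if every nine of them form an admissible set.*

None of the ten conditions can be dropped.

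**Theorem 3.** *There are ten-point sets that have exactly nine admissible nine-point subsets and on which no nonzero psd sextic vanishes.*

**Theorem 4.** *Every partition of every $n\le10$ is the type of the zero scheme of a sextic in $\Delta$. In particular, all 42 partitions of 10 occur for extreme sextics, and there is an extreme sextic in $\Delta$ with a single real zero.*

Question B has a negative answer.

**Theorem 5.** *The set $T$ consisting of*
$$(1{:}0{:}0),\ (0{:}1{:}0),\ (0{:}0{:}1),\ (-1{:}1{:}1),\ (1{:}{-1}{:}1),\ (1{:}1{:}{-1}),\ (1{:}2{:}3),\ (6{:}3{:}2)$$
*is in almost general position. Every sextic in $\Delta$ that vanishes on $T$ has no other real zero.*

The main new results are Theorem 1(c) and Theorems 3–5. Parts (a) and (b) of Theorem 1 extend the arguments of [KS] to infinitely near points, and their necessity halves overlap with [BRSS] and [BBKPRS]. The fact that the extreme sextics are those of length ten recovers the theorem of [BRSS].

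The surfaces for $n=9$ and $n=10$ are the classical Halphen and Coble surfaces [Co, CD]. The key step proves nonnegativity topologically, adapting Rokhlin's proof of his complex orientation formula [Ro].

## 2. Preliminaries

The group $\operatorname{Pic}Z_\Gamma$ is the same over $\mathbb R$ and $\mathbb C$. It has an orthogonal basis $h$, $e_{i,a}$ $(1\le a\le k_i)$ with $h^2=1$ and $e_{i,a}^2=-1$. We have $K=-3h+\sum e_{i,a}$ and $K^2=9-n$. Over $P_i$ lies a chain of real projective lines
$$R_{i,a}=e_{i,a}-e_{i,a+1}\quad(a<k_i),\qquad E_i=e_{i,k_i}.$$

Call a section of $-2K$ *positive* if it is positive at every point of $Z_\Gamma(\mathbb R)$. Compactness gives the following fact.

$(*)$ If $p,q$ are real sections of $-2K$, with $p\ge0$ and with $q>0$ at the real zeros of $p$, then $q+tp$ is positive for $t\gg0$.

**Lemma 6.**

1. *Every $q\in\Delta$ is irreducible over $\mathbb C$ and has a unique zero scheme.*
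2. *A sextic $q$ has zero scheme $\Gamma$ if and only if it is a positive section of $-2K$ on $Z_\Gamma$. In that case the smallest face of $\mathcal P$ containing $q$ is $\mathcal P\cap I_6(2\Gamma)$, and this face spans $I_6(2\Gamma)$.*
3. *If $\sum g_j^2\in I_6(2\Gamma)$ with real cubics $g_j$, then every $g_j$ lies in $I_3(\Gamma)$.*
4. *Let $q\in\Delta$ and $\Gamma\subseteq\Gamma(q)$. The divisor $C\in|-2K|$ of $q$ on $Z_\Gamma$ is reduced and irreducible. The cluster $\Gamma$ has length at most 10 and is in almost general position.*

*Proof.* Substituting $\eta=t\xi^k$ in Taylor series shows that
$$g^2=O(\eta^2+\xi^{2k})\iff g\in(\eta,\xi^k),\qquad p=O(\eta^2+\xi^{2k})\iff p\in(\eta,\xi^k)^2 .$$
This proves (3) and the uniqueness in (1).

(1) If $q$ is reducible over $\mathbb R$, it is a product of squares and psd forms of degree at most 4. It is then a sum of squares by Hilbert's theorem. If $q$ is reducible only over $\mathbb C$, then $q=g\bar g$ is a sum of two squares. So $q$ is irreducible over $\mathbb C$. Its real zeros are singular points, hence finite in number, and they have even multiplicity.

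If $(0{:}0{:}1)$ had multiplicity at least 4, then $q(x,1,z)=az^2+2bz+c$ for a psd matrix $\begin{pmatrix}a&b\\ b&c\end{pmatrix}$ over $\mathbb R[x]$. Every such matrix is $M^{T}M$ for a matrix $M$ over $\mathbb R[x]$ [CLR, §7], so $q$ would lie in $\Sigma$. Thus all real zeros are double points.

Center affine coordinates at a real zero so that $q_{yy}(0)>0$, and let $y=\psi(x)$ solve $q_y=0$. Then
$$q=U(x,y)\,(y-\psi(x))^2+d(x),\qquad U(0)>0,\quad d(x)=q(x,\psi(x)).\tag{2.1}$$
Since $d>0$ for small $x\ne0$, it has some even order $2k$. The ideal $(y-\psi,x^k)$ defines the zero scheme at this point.

(2) On $Z_\Gamma$ the ideal $(\eta,\xi^{k_i})$ becomes $\mathcal O(-\sum_a e_{i,a})$. If $g$ is a real local generator, then $(\eta^2+\xi^{2k_i})/g^2$ is continuous and positive at real points, and the section $q$ is represented by $q/g^2$. The equivalence follows by compactness.

If $q$ is positive and $p\in I_6(2\Gamma)$, then $q\pm\varepsilon p\in\mathcal P$ for small $\varepsilon$. Conversely, $0\le p\le cq$ implies $p\in I_6(2\Gamma)$. This identifies the face and its span.

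(4) By (2), $q$ vanishes identically on no exceptional curve of $Z_{\Gamma(q)}$, hence on none of $Z_\Gamma$. So $C$ is the strict transform of an irreducible sextic. Adjunction gives $0\le p_a(C)=1+K^2=10-n$.

Suppose a curve of degree $d\le2$ contained a subcluster of length $3d+1$. It would give an effective divisor not containing $C$ whose intersection with $C$ is $6d-2(3d+1)<0$. This is impossible. ∎

A face not contained in the closed set $\Sigma$ has a relative interior point in $\Delta$. By Lemma 6, such faces therefore correspond bijectively to the clusters $\Gamma(q)$ with $q\in\Delta$, reversing inclusions. To prove Theorem 1 it remains to determine these clusters and $\dim I_6(2\Gamma)$.

## 3. Length at most nine

We use the following standard facts [De; Do, Ch. 8]. If $\Gamma$ is in almost general position and $n\le8$, then $Z_\Gamma$ is a weak del Pezzo surface, and
$$\dim I_3(\Gamma)=10-n,\qquad \dim I_6(2\Gamma)=28-3n .$$
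For $n\le7$ the system $|-K|$ has no base point. For $n=8$ it has exactly one base point $o$, and $|-2K|$ has none.

*Proof of Theorem 1 for $n\le8$.* Necessity is Lemma 6(4).

Let $n=8$, and let $u,v$ be a basis of $I_3(\Gamma)$. The point $o$ is real. Choose $p\in I_6(2\Gamma)$ with $p(o)>0$. By $(*)$, the section $p+t(u^2+v^2)$ is positive for large $t$. It does not vanish at $o$, so it is not a sum of squares, by Lemma 6(3).

Let $n\le7$. A subcluster of length 3 lies on at most one line. A subcluster of length 6 lies on at most one conic, since otherwise a subcluster of length 5 would lie on a line. So adding general real points extends $\Gamma$ to a cluster of length 8 in almost general position. Let $q\in\Delta$ have that zero scheme, and let $(f_j)$ be a basis of $I_3(\Gamma)$. Then $q+\varepsilon\sum f_j^2$ is positive on $Z_\Gamma$, and it lies in $\Delta$ for small $\varepsilon>0$. ∎

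The next proposition contains Theorem 1 for $n=9$.

**Proposition 7.** *For a cluster $\Gamma$ of length 9, the following are equivalent:*

* (i) *$\Gamma$ is admissible;*
* (ii) *$\Gamma=\Gamma(q)$ for some $q\in\Delta$;*
* (iii) *$\Gamma\subseteq\Gamma(q)$ for some $q\in\Delta$.*

*If they hold, then:*

1. *$I_3(\Gamma)=\mathbb Rf$, where $f$ defines $F$, and $\dim I_6(2\Gamma)=2$.*
2. *Every element of $I_6(2\Gamma)\setminus\mathbb Rf^2$ has no zero on $F$ and has constant sign on $F(\mathbb R)$.*
3. *$\operatorname{Pic}F_{\mathbb C}$ has three elements of order 2 if $F$ is smooth, and one otherwise. Distinct smooth points of $F$ are not linearly equivalent.*

*Proof.* Let $F\in|-K|$ be any real divisor, with equation $f$, and let $N=\mathcal O_F(-K)$. Since $h^1(K)=h^1(\mathcal O)=0$, we have $h^0(\mathcal O_F)=1$. There are exact sequences
$$0\to\mathcal O\to\mathcal O(-K)\to N\to0,\qquad 0\to\mathcal O(-K)\to\mathcal O(-2K)\to N^2\to0,\tag{3.1}$$
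and Riemann–Roch gives $\chi(N)=K^2=0$.

(i)⇒(ii). Since $F$ is reduced, a nonzero section of $N$ would have a nonzero square in $N^2\cong\mathcal O_F$. It would then vanish nowhere, making $N$ trivial. So $h^0(N)=h^1(N)=0$.

The first sequence now gives $h^0(-K)=1$ and $h^1(-K)=0$. The second shows that $I_6(2\Gamma)\to H^0(N^2)\cong\mathbb R$ is onto with kernel $\mathbb Rf^2$. This proves (1) and (2).

Lift the positive section of $N^2$ to $p\in I_6(2\Gamma)$. By $(*)$, the section $p+tf^2$ is positive for large $t$. It is not a multiple of $f^2$, so it lies in $\Delta$ by Lemma 6(3).

(ii)⇒(iii) is trivial.

(iii)⇒(i). Let $C$ be the irreducible divisor of $q$ on $Z_\Gamma$. A real $F\in|-K|$ exists, because cubics form a ten-dimensional space. It does not contain $C$, and $C\cdot F=0$, so $C\cap F=\emptyset$. Thus $q$ is a nowhere vanishing section of $N^2$, positive on $F(\mathbb R)$.

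If $N$ were trivial, (3.1) would make $|-K|$ a pencil without base points. Then $C$ would lie in one of its members, and an irreducible sextic would lie in a cubic. So $N$ is nontrivial.

The pencil $\langle q,f^2\rangle$ has no base points, and its member $C$ is reduced and irreducible of arithmetic genus 1. It therefore defines a genus one fibration with connected fibres. The fibration is relatively minimal, since $K$ has degree zero on every component of a fibre.

By Kodaira's classification [BHPV, V.7], the multiple fibre $2F$ is a multiple of a smooth genus one curve or of a reduced cycle of rational curves, possibly a single nodal curve. The class $K$ is primitive, so $F$ itself is that reduced curve. This proves (i).

It also shows that $\operatorname{Pic}^0F_{\mathbb C}$ is an elliptic curve or $\mathbb C^*$, which gives the count in (3). Finally, $\omega_F$ is trivial, so Riemann–Roch gives $h^0(\mathcal O_F(x))=1$ for each smooth point $x$. This completes (3). ∎

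## 4. Length ten

Let $\Gamma$ have length 10 and put $Z=Z_\Gamma$, so that $K^2=-1$.

Suppose $\Gamma=\Gamma(q)$ with $q\in\Delta$. Its subclusters of length 9 are admissible by Proposition 7. The irreducible divisor $C$ of $q$ has $C^2=-4$ and $C\cdot(-K)=-2$. Hence $I_6(2\Gamma)=\mathbb Rq$ and $I_3(\Gamma)=0$. This proves necessity and the dimension statement.

For the converse, assume (c). Let $\Gamma_i$ be the subcluster obtained by lowering $k_i$ by one. Then $Z$ is the blow-up of $Z_{\Gamma_i}$ at a point $p_i$, with exceptional curve $E_i$. Let $f_i$, $F_i$, $N_i$ be the cubic, curve and bundle attached to the admissible cluster $\Gamma_i$.

Steps 1 and 2 show that the extra conditions in (c) are automatic when $r\ge4$.

### Step 1. If $r\ge4$, then $I_3(\Gamma)=0$.

Suppose $D\in|-K|$, and put $L_i=-K+E_i$. Then $D+E_i$ is the pullback of $F_i$, so $2L_i$ is trivial on $D$. For $j\neq i$ we have $L_j\cdot E_i=1$, so no $E_i$ is a component of $D$.

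Therefore $p_i$ is a smooth point of $F_i$, the map $D\to F_i$ is an isomorphism, and $L_i|_D\cong N_i$ has order exactly 2. Since $D\cdot E_i=1$, the curve $E_i$ meets $D$ in one smooth point $x_i$, and $L_i|_D=\mathcal O_D(-K)(x_i)$.

The $x_i$ are distinct. By Proposition 7(3), the $L_i|_D$ are then $r\ge4$ distinct elements of order 2, while there are at most three. This is a contradiction.

### Step 2. If $r\ge4$, then $I_6(2\Gamma)\neq0$.

Contract $E_1,\dots,E_4$ to obtain a surface $Y$ with four distinct points $p_1,\dots,p_4$. Regard cubics and sextics as sections of $-K_Y$ and $-2K_Y$, and trivialize $-K_Y$ near $p_1$. For $i,j\le4$, Step 1 shows that $f_i(p_j)=0$ if and only if $i\ne j$. In particular $f_1,\dots,f_4$ are linearly independent.

Choose $0\ne q\in I_6(2\Gamma_1)$ with $q(p_1)=0$. Then $I_6(2\Gamma_1)=\langle f_1^2,q\rangle$. It suffices to show $dq(p_1)=0$. Suppose not.

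Fix $j\in\{2,3,4\}$. The cluster $\Gamma_1\cap\Gamma_j$ has length 8, and it is in almost general position by Proposition 7 and Lemma 6(4). So $I_6(2(\Gamma_1\cap\Gamma_j))$ has dimension 4. It contains the hyperplane
$$V_j=\langle f_1^2,\ f_1f_j,\ f_j^2\rangle,$$
whose members are all reducible over $\mathbb C$.

Both $I_6(2\Gamma_1)$ and $I_6(2\Gamma_j)$ contain a sextic in $\Delta$, so neither lies in $V_j$. Hence $q\notin V_j$, and $I_6(2\Gamma_j)$ contains an element
$$q+af_1^2+bf_1f_j+cf_j^2 .$$
This section vanishes doubly at $p_1$. Its value there gives $a=0$. Its differential then gives
$$dq(p_1)=-b\,f_1(p_1)\,df_j(p_1).$$

Thus $df_2(p_1)$, $df_3(p_1)$ and $df_4(p_1)$ are all proportional to $dq(p_1)$. So $f_2,f_3,f_4$ have a common zero as anticanonical sections on the blow-up of $Y$ at $p_1$.

This blow-up is the weak del Pezzo surface of the cluster $\Gamma_2\cap\Gamma_3\cap\Gamma_4$ of length 7. Its space of anticanonical sections has dimension 3, so it is spanned by $f_2,f_3,f_4$, and it has no base point. This is a contradiction.

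### Step 3. The sextic defines a smooth rational curve on $Z$.

For every $r$ we now have $I_3(\Gamma)=0$ and a nonzero $q\in I_6(2\Gamma)$. Let $C\in|-2K|$ be its divisor. Since $p_i\notin F_i$, we can regard $F_i$ as a curve on $Z$ of class $-K+E_i$. Consider the ten real curves
$$F_i\quad(1\le i\le r),\qquad R_{i,a}\quad(1\le a<k_i).\tag{4.1}$$
They satisfy
$$F_i\cdot F_j=1\ \ (i\ne j),\qquad F_i\cdot R_{i,k_i-1}=1,\qquad R_{i,a}\cdot R_{i,a+1}=1.\tag{4.2}$$
Their classes generate the same lattice as the ten classes $-K+e_{i,a}$.

We claim that $C$ is disjoint from all ten curves. The sextic $q$ is not a multiple of $f_i^2$, because $f_i(p_i)\neq0$. So $C\cap F_i=\emptyset$ by Proposition 7(2). Since $C\cdot R_{i,a}=0$, each $R_{i,a}$ is either contained in $C$ or disjoint from it. The curve $R_{i,k_i-1}$ meets $F_i$, so it is disjoint from $C$. Descending along the chain proves the claim.

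A class orthogonal to all $-K+e_{i,a}$ is an integer multiple of $K$. So each complex component of $C$ has class $-mK$ with $m\ge1$. Since $I_3(\Gamma)=0$, the value $m=1$ is impossible. Hence $C$ is reduced and irreducible. Its arithmetic genus is $1+K^2=0$, so it is smooth and rational.

### Step 4. If $C(\mathbb R)\ne\emptyset$, it bounds an orientable surface with $\chi=1$ or $\chi=-9$.

The surface $Z(\mathbb R)$ is a connected sum of eleven projective planes, so $H=H_1(Z(\mathbb R);\mathbb F_2)$ has dimension 11. The real locus of a reduced real curve carries a class in $H$, and intersection numbers of these classes agree modulo 2 with those of the curves [BH].

The section $q$ has constant nonzero sign on the real locus of each curve (4.1). For $F_i$ this is Proposition 7(2), and $R_{i,a}(\mathbb R)$ is connected. Two of these curves with odd intersection number have a common real point. By (4.2), all ten signs agree. Replacing $q$ by $-q$ if necessary, we assume they are positive.

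Let $H_0\subset H$ be the hyperplane of classes $x$ with $x\cdot x=0$. The Gram matrix of the ten classes $-K+e_{i,a}$ has zeros on the diagonal and ones elsewhere. Its determinant is $-9$, which is odd. So the real loci of the curves (4.1) span $H_0$.

Suppose $C(\mathbb R)\neq\emptyset$. Then $C(\mathbb R)$ is a single circle, along which $q$ vanishes to first order. It divides $Z(\mathbb R)$ into the compact surfaces $Z_\pm=\{\pm q\ge0\}$. Both are connected, because $Z(\mathbb R)$ is connected and there is only one boundary circle. Hence
$$H=H_1(Z_+;\mathbb F_2)\oplus H_1(Z_-;\mathbb F_2),\qquad H_0\subseteq H_1(Z_+;\mathbb F_2).$$
There are two possibilities.

* $H_1(Z_+;\mathbb F_2)=H$. Then $Z_-$ is a disc, and $\chi(Z_-)=1$.
* $H_1(Z_+;\mathbb F_2)=H_0$. Then $Z_+$ contains no one-sided loop, so it is orientable, and $\chi(Z_+)=-9$.

### Step 5. An orientable half $B\in\{Z_+,Z_-\}$ must have $\chi(B)=-1$.

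Orient $B$. The circle $C(\mathbb R)$ divides the sphere $C(\mathbb C)$ into two discs $C'$ and $C''$. Give them their complex orientations, and label them so that $\partial C'=-\partial B$. Then
$$A'=B+C',\qquad A''=B-C''$$
are integral 2-cycles in $Z(\mathbb C)$, and complex conjugation maps $A'$ to $A''$.

Conjugation acts as $-1$ on $H_2(Z(\mathbb C);\mathbb Z)$, because this group is generated by curves defined over $\mathbb R$. So $[A'']=-[A']$ and $2[A']=[C]$. Therefore
$$A'\cdot A''=-C^2/4=1.$$

We compute this number a second way. Choose a vector field $v$ on $B$ with nondegenerate zeros that is nonzero and tangent along $\partial B$, with $\sqrt{-1}\,v$ pointing into $C'$ there. Extend $\sqrt{-1}\,v$ to a vector field on $Z(\mathbb C)$ tangent to $C(\mathbb C)$, and move $A'$ by its flow for a short time.

The flow preserves $C(\mathbb C)$ and moves $C'$ into its own interior. So the moved cycle misses $C''$ and meets $B$ only at the zeros of $v$.

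For a real tangent basis $v_1,v_2$, the basis $(v_1,v_2,\sqrt{-1}\,v_1,\sqrt{-1}\,v_2)$ is opposite to the complex orientation. So each zero contributes minus its index. The Poincaré–Hopf theorem gives $A'\cdot A''=-\chi(B)$, and hence $\chi(B)=-1$.

### Conclusion

Steps 4 and 5 show that $C(\mathbb R)=\emptyset$. Since $Z(\mathbb R)$ is connected, $q$ is a positive section, and it has zero scheme $\Gamma$. It is not a sum of squares, because $I_3(\Gamma)=0$. This proves Theorem 1.

A sextic in $\Delta$ with ten real zeros has reduced zero scheme, by Lemma 6(4). So Corollary 2 follows. ∎

## 5. Nine admissible subsets do not suffice

We prove Theorem 3. Let $s_1,s_2,s_3$ be the elementary symmetric forms in $x,y,z$.

The polynomial $t^3-t^2+\varepsilon t+\frac18$ has the roots $\frac12$ and $\frac{1\pm\sqrt5}4$ when $\varepsilon=0$. So it has three distinct real roots for small $\varepsilon\geq0$. Let $O_\varepsilon$ be the set of six points whose coordinates are these roots in some order. At these points $(s_1,s_2,s_3)=(1,\varepsilon,-\frac18)$.

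Let $S_\varepsilon$ be $O_\varepsilon$ together with the three coordinate points. Put $Q=(1{:}1{:}1)$ and $U_\varepsilon=S_\varepsilon\cup\{Q\}$. The set $S_0$ consists of nine distinct points on the smooth conic $s_2=0$, and $Q$ lies inside this conic. We show that $U_\varepsilon$ has the required properties for small $\varepsilon>0$.

Define
$$c=s_2-\varepsilon s_1^2,\qquad f=s_1s_2+8\varepsilon s_3,\qquad g=c\,(s_2^2+8\varepsilon^2s_1s_3),\qquad q_\varepsilon=f^2-\mu g,$$
where $\mu$ is chosen so that $q_\varepsilon(Q)=0$. Both $f^2$ and $g$ are singular along $S_\varepsilon$. By symmetry and Euler's identity, $q_\varepsilon$ is singular at $Q$. So $q_\varepsilon\in I_6(2U_\varepsilon)$. As $\varepsilon\to0$, we have $\mu\to3$ and
$$q_\varepsilon\to q_0=s_2^2\,(s_1^2-3s_2).$$
The form $q_0$ is positive away from the conic $s_2=0$ and the point $Q$.

**No cubic contains $U_\varepsilon$.** The form $c$ is nonzero at the coordinate points, so no nonzero cubic through them is divisible by $c$. In particular $c\nmid f$. The six points of $O_\varepsilon$ lie on the smooth conic $c=0$, so every cubic through them is $af+cl$ with $l$ linear. The coordinate points force $l=0$, and $f(Q)\neq0$.

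**$S_\varepsilon$ is not admissible.** Modulo $f$ we have $q_\varepsilon\equiv-\mu s_2c^2$. This is positive at the point $(1{:}{-1}{:}0)$ of $f=0$. The curves $f=0$ and $c=0$ cross transversally along $O_\varepsilon$, where $s_2>0$. So $q_\varepsilon$ is negative at nearby real points of $f=0$. By Proposition 7(2), $S_\varepsilon$ is not admissible.

Consequently no sextic in $\Delta$ vanishes on $U_\varepsilon$. No nonzero sum of squares does either, since no cubic contains $U_\varepsilon$.

**The other nine subsets are admissible.** Suppose not. Then there are a sequence $\varepsilon\to0$ and points $P_\varepsilon\in S_\varepsilon$ such that $S'_\varepsilon=U_\varepsilon\setminus\{P_\varepsilon\}$ is not admissible.

There is a unique cubic $X_\varepsilon$ through $S'_\varepsilon$, because none contains $U_\varepsilon$. Pass to a subsequence along which $X_\varepsilon$ converges. The limit contains $Q$ and eight points of the conic $s_2=0$. So it is the union of this conic and a real line $L$ through $Q$. The line crosses the conic at two real points. In particular, $X_\varepsilon$ is reduced for small $\varepsilon$.

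We claim that $X_\varepsilon$ and $q_\varepsilon=0$ have no common complex component for small $\varepsilon$. Otherwise, along a subsequence, a common component $\Theta_\varepsilon$ converges. Since $q_0$ does not vanish on $L$, the curve $\Theta_\varepsilon$ is a conic tending to $s_2=0$.

Its images under cyclic permutation of the coordinates are also components of $q_\varepsilon=0$, with the same limit. Since $s_2^3\nmid q_0$, the conic $\Theta_\varepsilon$ is cyclically invariant. Being close to $s_2=0$, it has an equation $s_2-\delta s_1^2=0$.

The residual line of $X_\varepsilon$ contains at most two points of $S_\varepsilon$. So $\Theta_\varepsilon$ meets $O_\varepsilon$, and $\delta=\varepsilon$. But $q_\varepsilon\equiv f^2\not\equiv0$ modulo $c$. This proves the claim.

By Bézout's theorem, $X_\varepsilon$ is smooth along $S'_\varepsilon$, and $q_\varepsilon$ cuts out exactly $2S'_\varepsilon$ on it. So $q_\varepsilon$ gives a nowhere vanishing section of $N^2$. The bundle $N$ is nontrivial by (3.1), because the cubic is unique.

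It remains to check the sign of this section, which is constant on each connected component of $X_\varepsilon(\mathbb R)$. Away from the two crossings, $X_\varepsilon(\mathbb R)$ is a small isotopic deformation of the real limit curve. Near each crossing, the Morse lemma with parameters puts it in the form $uv=\text{const}$, with the axes tending to the line and the conic. Every branch of such a curve continues along the line.

Hence every component of $X_\varepsilon(\mathbb R)$ follows at least one of the two segments into which the crossings cut $L(\mathbb R)$. The form $q_0$ is positive at all interior points of these segments other than $Q$. So, for small $\varepsilon$, the form $q_\varepsilon$ is positive somewhere on every component. Thus $S'_\varepsilon$ is admissible, a contradiction. ∎

## 6. All types occur

We first construct a sextic in $\Delta$ of type $(10)$. Irreducible complex sextics with an $A_{19}$-point are known [ACC]; we need one that is nonnegative.

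Put
$$m=\tfrac{3+\sqrt5}4,\qquad \lambda=m(1-m),\qquad \kappa=\tfrac1{2m^2},$$
and note that $(2m-1)^2=2m$. In affine coordinates define
$$w=y-x^2,\qquad u=\lambda yw,\qquad v=xw-\lambda y^3,\qquad f=w-\lambda xy^2-u-(m+1)v.$$

**Proposition 8.** *The homogenization of*
$$q=\lambda w^3+v(f-u+mv)+\kappa f^2$$
*lies in $\Delta$ and has zero scheme of type $(10)$, supported at the origin.*

*Proof.* Where $u\ne0$, put
$$\rho=v/u,\qquad \varphi=f/u,\qquad \omega=w/(\lambda y^2),\qquad Q=q/u^2 .$$
Then $Q=\omega-\nu$, where $\nu=\rho-m\rho^2-\rho\varphi-\kappa\varphi^2$. With $s=x/y$, the definitions give
$$\lambda\rho=s-\frac1\omega,\qquad \lambda\omega=\frac1y-s^2,\qquad \lambda\bigl(1+\varphi+(m+1)\rho\bigr)=\frac1y-\frac s\omega .$$
Hence $\theta:=1+\varphi+(m+1)\rho-\lambda\rho^2$ equals $\omega+\rho/\omega$. Substituting $\omega=Q+\nu$ in $\omega^2-\theta\omega+\rho=0$ gives
$$LQ=Q^2+W,\qquad L=\theta-2\nu,\qquad W=\nu^2-\theta\nu+\rho.\tag{6.1}$$

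Expanding $L$ gives
$$L=\Bigl(\frac\varphi m+m\rho+\frac m2\Bigr)^2+\Bigl[m\rho^2-(m^2-m+1)\rho+1-\frac{m^2}4\Bigr].$$
The bracket is always positive, because $(m^2-m+1)^2<2<4m-m^3$. So $L>0$.

Expanding $W$ gives
$$\begin{aligned}W/\kappa={}&2m^5\rho^4+2m^2\bigl((2m-1)\rho^2+m(m+1)\rho^3\bigr)\varphi\\&+\bigl(1+(2m^2+m-1)\rho+(3m^2+m)\rho^2\bigr)\varphi^2+(1+2\rho)\varphi^3+\kappa\varphi^4 .\end{aligned}$$
Using $(2m-1)^2=2m$, this equals $G^2+\varphi^2J$, where
$$G=\varphi+m^2(2m-1)\rho^2+\tfrac12(2m-1)(m+1)\rho\varphi+\tfrac12\varphi^2,$$
$$J=\tfrac3{16}\rho^2+\tfrac{5-2\sqrt5}4\rho\varphi+\tfrac{27-12\sqrt5}4\varphi^2 .$$
The discriminant of $J$ is $(4\sqrt5-9)/4<0$, so $J$ is positive definite and $W\ge0$. By (6.1), $Q\ge0$ wherever $u\neq0$. Thus $q$ is psd.

Now substitute $y=x^2+\lambda x^5+\lambda^2tx^7$. Near $(x,t)=(0,1)$ we obtain analytic functions
$$u=\lambda^2x^7(1+O(x)),\qquad \rho=x(t+O(x)),\qquad \varphi=t-1+O(x),\qquad \omega=O(x).$$
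By the implicit function theorem, $G=0$ has a solution $t=t(x)$ with $t(0)=1$. This defines a smooth real arc through the origin.

Along this arc $\rho$ has order 1 in $x$, and $G=0$ forces $\varphi$ to have order 2. So $W=\kappa\varphi^2J$ has order 6. Since $Q\to0$ and $L\to1$, the function $Q=W/(L-Q)$ has order 6. Thus $q=u^2Q$ has order 20.

The ten polynomials $1,x,y,xy,y^2,xy^2,y^3,u,v,f$ have orders $0,1,\dots,9$ along the arc. They therefore form a basis of the polynomials of degree at most 3, and every nonzero such polynomial has order at most 9. A nonzero sum of squares of cubics has order at most 18, so $q\in\Delta$.

Finally, $\eta^2+\xi^{2k}$ has order at most $2k$ along any smooth real arc. So $\Gamma(q)$ has length at least 10 at the origin, and Lemma 6(4) finishes the proof. ∎

*Proof of Theorem 4.* Let $q$ be as in Proposition 8, so that $q_{yy}(0)=2\kappa>0$. For real sextics $p$ near $q$, formula (2.1) holds on a fixed box around the origin:
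$$p=U_p\cdot(y-\psi_p(x))^2+d_p(x),\qquad U_p>0.$$
Here $d_q$ has order 20. Weierstrass preparation with parameters gives
$$d_p(x)=V_p(x)\bigl(x^{20}+c_{19}(p)x^{19}+\dots+c_0(p)\bigr),\qquad V_p>0,\quad c_j(q)=0 .$$

We claim that $c=(c_0,\dots,c_{19})$ is a submersion at $q$. Since $q_y$ vanishes on $y=\psi_q(x)$, the derivative of $c$ in the direction $g$ is the coefficient vector of
$$g(x,\psi_q(x))/V_q(x)\pmod{x^{20}}.$$
By Theorem 1, $I_3(\Gamma(q))=0$. So polynomials of degree at most 3 attain all the orders $0,\dots,9$ along $y=\psi_q(x)$. Their products attain all the orders $0,\dots,18$. The polynomial $g=q_x$ restricts to $d_q'$, which has order 19. This proves the claim.

Let $k_1+\dots+k_r=n\le10$. For small $\delta>0$, the claim gives a sextic $p$, arbitrarily close to $q$, with
$$d_p=V_p\cdot(x^2+\delta^2)^{10-n}\prod_{j=1}^r(x-j\delta)^{2k_j}.$$
Inside the box, $p$ is nonnegative with zeros of type $(k_1,\dots,k_r)$. On the rest of $\mathbb P^2(\mathbb R)$ it is positive, by compactness. It lies outside $\Sigma$ because $\Sigma$ is closed. If $n=10$, it is extreme by Theorem 1. ∎

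## 7. Eight points with no ninth zero

We prove Theorem 5. Name the points of $T$, in the order listed, $A_1,A_2,A_3,B_1,B_2,B_3,P,P'$.

**Almost general position.** The only lines containing three of the six points $A_i,B_i$ are $y+z=0$, $x+z=0$ and $x+y=0$. Each contains exactly three points of $T$. The line $PP'$ is $5x-16y+9z=0$, and it contains none of the six. So no four points of $T$ are collinear.

Any seven points of $T$ include five of the six, and hence three collinear points. A conic through them would be a pair of lines, which would force four collinear points. So $T$ is in almost general position.

**The cubics through $T$.** The two-dimensional space $I_3(T)$ consists of the cubics
$$\alpha x(y^2-z^2)+\beta y(z^2-x^2)+\gamma z(x^2-y^2),\qquad 5\alpha-16\beta+9\gamma=0 .$$
They all vanish at $M=(1{:}1{:}1)$, so $M$ is the unique base point of $|-K|$ on $Z_T$. Any two independent members therefore meet exactly in the nine points $T\cup\{M\}$, and they do so transversally.

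We also use the three cubics
$$\begin{aligned}g_1&=(y+z)\bigl(5(x^2+yz)-7x(y+z)\bigr),\\ g_2&=(x+z)\bigl(8(y^2+xz)-7y(x+z)\bigr),\\ g_3&=(x+y)\bigl(9(z^2+xy)-11z(x+y)\bigr).\end{aligned}$$
Their components are three distinct lines and three distinct smooth conics. Each $g_i$ vanishes at $A_1,A_2,A_3,P,P'$, and both of its components pass through $B_j$ for $j\ne i$.

For $\{i,j,k\}=\{1,2,3\}$, the sextic $G_i=g_jg_k$ is thus singular at every point of $T$. All four of its components pass through $B_i$.

**No ninth zero.** Suppose a sextic in $\Delta$ vanishes on $T$ and at a real point $Q\notin T$. By Proposition 7, $T\cup\{Q\}$ is admissible. Its cubic $X$ is smooth along $T\cup\{Q,M\}$, and $\mathcal O_X(3)\cong\mathcal O_X(T+M)$. So $N=\mathcal O_X(M-Q)$, and this class has order 2.

Since $X$ is smooth at each $B_i$, it shares a component with at most one of $g_1,g_2,g_3$. So it shares no component with at least one $G_i$. For any such $i$, Bézout's theorem gives
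$$\operatorname{div}_X(G_i)=2T+2B_i .$$
Hence $2B_i\sim2M$. By Proposition 7(3), $M-B_i$ and $M-Q$ are distinct elements of order 2, and therefore $X$ is smooth.

A smooth cubic shares no component with any $G_i$. So $M-B_1$, $M-B_2$, $M-B_3$ and $M-Q$ are four distinct elements of order 2 in $\operatorname{Pic}X_{\mathbb C}$. This contradicts Proposition 7(3). ∎
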